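\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{\large\bf Phase portraits of planar singular points of given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isolated singular point of a planar analytic vector field, other than a center or a focus, is described by a cyclic sequence of elliptic, hyperbolic and parabolic sectors. Classical inequalities bound the numbers of sectors and separatrices by the order $m$ of the point, but do not say which sequences occur. In this paper we solve that problem for every $m$, with no nondegeneracy condition. The sequences of order at most $m$ are exactly those generated at cost at most $m+1$ by five rules on words, and all of them are realized by polynomial fields. We deduce closed formulas for the least order of every arrangement of elliptic and hyperbolic sectors and of every triple of sector numbers. Beyond the classical inequalities, these formulas contain one obstruction of symmetry and one of parity.

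\medskip\noindent{\bf AMS (2020) subject classification:} 34C05; 34A26; 32S65.
\end{abstract}

\section{Introduction}

Consider a real analytic vector field
\begin{equation}
\cX(x,y)\,\partial_x+\cY(x,y)\,\partial_y
\label{field}
\end{equation}
with an isolated singular point at the origin $O$. The {\it order} $m$ of $O$ is the lowest degree of a term of $\cX$ or $\cY$. Unless $O$ is a center or a focus, a neighborhood of $O$ splits into finitely many elliptic, hyperbolic and parabolic sectors. As usual, we merge adjacent parabolic sectors and absorb a parabolic sector into an adjacent elliptic one. The resulting cyclic sequence, the {\it portrait} of $O$, determines the orbits near $O$ up to a homeomorphism and the direction of time \cite{Dum,DLA,IY}. Let $e$, $h$ and $p$ be the numbers of sectors of the three kinds. The number $n:=e+h$ is even.

The study of how the order restricts the portrait began with Bendixson \cite{Ben}, who proved $e\le 2m$ and $h\le 2m+2$. Berlinskii \cite{Ber1,Ber2} obtained $e\le 2m-1$ and $n\le 2m+2$, with $n\le 2m$ when $e>0$. For $m\ge2$, Sagalovich \cite{Sa1} and Schecter and Singer \cite{SS} found that the largest number of separatrices is $4m-2$. Classes of portraits were further studied by Sagalovich \cite{Sa2}, and low orders by Jiang and Llibre \cite{JL}. More recently Zhang, Chen and Zhang \cite{ZCZ} asked for exact numbers in place of bounds. Under conditions on two Newton polygons, they counted the orbits and sectors of a given field in an irregular exceptional direction, and they constructed fields with many sectors there.

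Desingularization finds the portrait of any single field. However, the order does not bound the number of blow-ups, so this does not tell us which portraits are possible. Thus we consider
\begin{description}
\item[Question 1:] {\it Which portraits occur at singular points of order at most $m$?}
\item[Question 2:] {\it Which arrangements of elliptic and hyperbolic sectors, and which triples $(e,h,p)$, occur at such points?}
\end{description}

In this paper we answer both questions for all $m$. The main results are stated in section 2. Theorem \ref{th1} answers Question 1 by rules which generate exactly the possible portraits, and Theorems \ref{th2} and \ref{th3} answer Question 2 in closed form. In section 3 we show that every vector field obeys the rules. In section 4 we realize every application of the rules by explicit formulas. The main theorems are proved in section 5. In section 6 we list the portraits of orders 1 and 2, and show that the least order of a portrait can exceed $n/2$ by an arbitrarily large amount.

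Several ideas come from earlier work. Desingularizing along a Newton polygon is classical \cite{Fr,BM}. Our cost is a real counterpart of the multiplicity formula of Camacho, Lins Neto and Sad \cite{CLS} and its dicritical version \cite{Her}; see also \cite{CM}. The residue argument of section 3 is that of Camacho and Sad \cite{CS}. Lins Neto \cite{LN} realized prescribed resolution data in the complex domain by a different construction. The first three rules resemble the operations in Ghys's description of real analytic curves \cite{Ghys}. We know of no earlier answer to Question 1 for general $m$. We have not been able to consult \cite{Ber2,Sa2,JL} directly; they may contain special cases of Theorem \ref{th3}, and we claim no novelty for orders 1 and 2.

\section{Results on portraits of given order}

\subsection{Concepts on words and pairs}

We use words in two letters $S$ (separatrix) and $N$ (nodal family of orbits), taken modulo the relation
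\begin{equation}
NSN=N.
\label{rel}
\end{equation}
Replacing $NSN$ by $N$ as long as possible gives the {\it reduced} form of a linear or cyclic word. We write $\overline T$ for the reversal of a word $T$, and $[T]$ for its cyclic word.

To encode a portrait, go around $O$ and record each gap between two consecutive non-parabolic sectors:
\begin{itemize}
\item $S$ for two hyperbolic sectors with a common separatrix;
\item $SNS$ for two hyperbolic sectors separated by a parabolic one;
\item $SN$ from hyperbolic to elliptic, and $NS$ from elliptic to hyperbolic;
\item $N$ for two elliptic sectors.
\end{itemize}
A node is encoded by $[SN]$. Thus each adjacent $SS$ is a hyperbolic sector, each adjacent $NN$ is an elliptic sector, and each isolated $N$ is a parabolic sector. For example, the cusp is $[S^2]$, the saddle is $[S^4]$ and the saddle-node is $[S^3N]$. From now on, a {\it portrait} is any nonempty reduced cyclic word of even length. A {\it block} is a maximal chain of hyperbolic sectors in which neighbors share a separatrix.

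A {\it pair} $P=(U,V)$ consists of a right word $U$ and a left word $V$. A {\it derivation} builds a pair from atoms by finitely many applications of the rules below. Each derivation has a {\it cost}, and some derivations are of {\it saddle type}.

The {\it atoms} are the four pairs of single letters, of cost 1, the empty pair, of cost 0, and a second copy $\Theta$ of the empty pair, of cost 2. The atoms of saddle type are $(S,S)$ and $\Theta$. In the rules, the {\it ingredients} $P_i=(U_i,V_i)$ have already been derived at costs $c_i$.
\begin{description}
\item[(R1) Reversal.] Reverse either word. Cost and type do not change.
\item[(R2) Product.] Form $(U_1U_2,V_1V_2)$, at cost $c_1+c_2$.
\item[(R3) Wrapping.] Form $(V_1U_0U_1,V_0)$ or $(U_0,V_1V_0U_1)$, at cost $c_0+2c_1$.
\item[(R4) Fan.] If $P_1,\dots,P_k$ ($k\ge0$) are of saddle type, form
$$
(NU_1NU_2\cdots NU_kN,\ NV_1NV_2\cdots NV_kN),\quad\mbox{at cost } 1+\sum_{i=1}^k(c_i-1).
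$$
\item[(R5) Wrapped fan.] If $P_0,\dots,P_k$ are of saddle type, start from $(NU_0N,NV_0N)$. For $i=1,\dots,k$, replace one of the two current words $T$ by $NV_iTU_iN$. The cost is $c_0+2\sum_{i=1}^k(c_i-1)$.
\end{description}
The result of {\bf(R2)} or {\bf(R3)} is of saddle type if and only if at least one ingredient is. The results of {\bf(R4)} and {\bf(R5)}, both called {\it fans}, are never of saddle type. All rules keep the total length of the two words even.

\subsection{Main theorems}

\begin{thm}
Let $m\ge1$. A portrait $w$ occurs at an isolated singular point of order at most $m$ of an analytic vector field if and only if $w=[UV]$ for a pair $(U,V)$ having a derivation of saddle type and of cost at most $m+1$.

In that case $w$ also occurs for a polynomial vector field whose lowest homogeneous part is $y^k\partial_x$, where $1\le k\le m$.
\label{th1}
\end{thm}

For such a field the only exceptional directions are $\theta=0$ and $\theta=\pi$, and both are irregular. So the situation studied in \cite{ZCZ} already produces every portrait at its least order.

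The {\it arrangement} of a portrait is the cyclic word in the letters $E$ and $H$ which lists its elliptic and hyperbolic sectors. It is {\it centrally symmetric} if any two letters at distance $n/2$ are equal.

\begin{thm}
Every cyclic word in $E$ and $H$ of even length $n\ge2$ is an arrangement. The least order at which it occurs is
\begin{description}
\item[(i)] $\max\{1,n/2-1\}$ if it contains no $E$;
\item[(ii)] $n/2+1$ if it contains an $E$ and is centrally symmetric;
\item[(iii)] $n/2$ otherwise.
\end{description}
\label{th2}
\end{thm}

By the encoding, the triples $(e,h,p)$ of portraits are $(0,0,1)$ and those for which $n=e+h$ is even and positive and
$$
0\le p\le h\ \mbox{ if } e=0,\qquad 0\le p\le\max\{0,h-1\}\ \mbox{ if } e>0 .
$$

\begin{thm}
The least order at which such a triple occurs is
\begin{description}
\item[(i)] $\max\{1,n/2-1\}$ if $e=p=0$;
\item[(ii)] $n/2+1$ if $h=0$, or $e=0$ and $p\ge2$, or $e=1$ and $p$ is odd;
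\item[(iii)] $n/2$ otherwise.
\end{description}
\label{th3}
\end{thm}

\subsection{Corollaries}

The inequalities of Bendixson and Berlinskii follow at once. In particular, $e\le2m-1$ is the case $E^n$ of Theorem \ref{th2}{\bf(ii)}. We also obtain the bound of \cite{Sa1,SS} together with its case of equality.

\begin{cor}
A singular point of order $m\ge2$ has at most $4m-2$ separatrices. For $m\ge3$ exactly one portrait attains this bound, namely the one with $(e,h,p)=(1,2m-1,2m-2)$.
\end{cor}

{\bf Proof.} There are at most $2h$ separatrices, hence at most $4m-4$ if $n\le2m-2$. If $n\ge2m$ and $e=0$, then $p\le1$ by Theorem \ref{th3}, and there are at most $2m+2$. In the remaining case $n=2m$ and $e\ge1$. Then $2h\le4m-2$, and the bound is attained exactly when $e=1$ and every block is a single sector. Here $p=2m-2$ is even, so this portrait has least order $m$. \hfill$\Box$

\begin{cor}
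The least order of a portrait $w$ can be computed in time polynomial in its length $L$.
\end{cor}

{\bf Proof.} Every word in a derivation of $w$ is, up to reversal, a factor of a representative of $w$. Reducing the whole word can change a reduced factor only by deleting an $S$ at either end. So each reduced word which occurs is a factor of length $O(L)$ of the periodic word generated by $w$ or its reversal, with at most one $S$ added at each end. Hence only $O(L^4)$ pairs are relevant.

A fan can be built one ingredient at a time through relevant pairs. For each relevant pair, store its least known cost as an arbitrary pair, as a pair of saddle type, and as a fan of either kind. Apply the rules until no entry decreases. No rule lowers the cost, and a product of letter atoms and $\Theta$ gives $w$ at cost $L/2+2$. So only the values $0,\dots,L/2+2$ matter, and the process takes polynomially many steps. \hfill$\Box$

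\section{Desingularization of vector fields}

\subsection{Words of a desingularization}

A {\it desingularization} is a finite sequence of coordinate changes and weighted blow-ups which replaces $O$ by a boundary curve $\Gamma$ with corners. After division by functions which are positive off $\Gamma$, we require the following of the field.
\begin{itemize}
\item $\Gamma$ consists of invariant arcs and transversal arcs. A transversal arc ends at regular corners, where it meets invariant arcs.
\item The singular points are isolated and have a nonzero eigenvalue. Except at corners, the eigenvalue along $\Gamma$ is nonzero.
\end{itemize}
By the classification of hyperbolic and semi-hyperbolic points \cite[Chapter 2]{DLA}, a singular point on $\Gamma$ is then of one of three kinds. Either all nearby orbits tend to it in one direction of time, and we mark it $N$. Or it is not a corner and exactly one interior orbit tends to it, and we mark it $S$. Or it is a corner saddle, which we leave unmarked. Each transversal arc is also marked $N$. The following is the standard way of blowing down (\cite[Chapter 3]{DLA}, \cite[Section 9]{IY}).

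\begin{lm}
If $\Gamma$ is everywhere transversal, then $O$ is a node. If $\Gamma$ has no marks, then $O$ is a center or a focus. Otherwise the cyclic word of marks is the portrait of $O$, modulo \eqref{rel}.
\label{read}
\end{lm}

{\bf Proof.} Between consecutive marks, $\Gamma$ is a chain of equally directed orbits and corner saddles, and nearby orbits follow this chain. They tend to $O$ at an end marked $N$. They leave along the separatrix at an end marked $S$. So $SS$ gives a hyperbolic sector, $NN$ an elliptic one, and $SN$ or $NS$ a parabolic one. Relation \eqref{rel} merges adjacent parabolic sectors. \hfill$\Box$

\medskip
A {\it germ} will mean a field
$$
Z=A(x,y)\,x\partial_x+B(x,y)\,\partial_y ,
$$
where $A,B\in\mathbb R\{x,y\}$ are not both divisible by $x$. The $y$-axis is called {\it invariant} if $B(0,y)\not\equiv0$. Otherwise it is called {\it transversal}, and the field under study is $Z/x$.

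Desingularize $Z$ on $x>0$ and on $x<0$. On each side read the marks over the origin from bottom to top, including the corners on the axis. This gives the {\it pair} $(U,V)$ of $Z$.

If the axis is invariant, the proof of Lemma \ref{read} shows that $SUS$ encodes the sectors in the right half-plane, the outer letters standing for the half-axes. Hence $U$ depends only on the orbits in that half-plane. In particular it is not changed by multiplying $Z$ by a unit, by replacing $x$ with a power of $x$, or by a change $y\mapsto\rho(x)y+\varphi(x)$ with $\rho(0)>0$ and $\varphi(0)=0$. If the axis is transversal, we shall only use $NUN$ and $NVN$.

\subsection{One blow-up}

Define the {\it height} of $Z$ by $\ell:=\min\{\ord B(0,y),\,1+\ord A(0,y)\}$, and write
$$
A(0,y)=ay^{\ell-1}+\cdots,\qquad B(0,y)=by^{\ell}+\cdots ,
$$
with $a=0$ if $\ell=0$. We call $\lambda:=b/a\in\mathbb R\cup\{\infty\}$ the {\it exponent} of $Z$, and regard $\infty$ as positive. The Newton polygon of $Z$ is that of the set of indices $(i,j)$ of the monomials $x^iy^j$ of $B$ and of $yA$. It starts at $(0,\ell)$. Let $\alpha_1\in(0,\infty]$ be the least value of $i/(\ell-j)$ over the indices with $j<\ell$.

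Let $\alpha=d/q\in(0,\alpha_1]$, with $d,q$ coprime positive integers, and let $\varepsilon=\pm1$. The {\it blow-up of weight $\alpha$} is the substitution $x=\varepsilon t^q$, $y=t^du$, followed by division by $t^{d(\ell-1)}$. It gives the analytic field $\hat A\,t\partial_t+\hat B\,\partial_u$, where
\begin{equation}
\hat A=q^{-1}t^{-d(\ell-1)}A,\qquad \hat B=t^{-d\ell}(B-\alpha yA).
\label{blow}
\end{equation}
Its germs at points of the line $t=0$ are called {\it sub-germs}. Put $F(u):=\hat A(0,u)$ and $G(u):=\hat B(0,u)$. The polynomials $uF$ and $G$ contain only the powers $u^{\ell-jq}$, $j\ge0$. Their coefficients of $u^\ell$ are $a/q$ and $b-\alpha a$. They are monomials if $\alpha<\alpha_1$. If $\lambda\ne\alpha$, then
\begin{equation}
\mbox{the sum of the residues of $F/G$ over $\mathbb C$ is }\ \frac1{q(\lambda-\alpha)}.
\label{res}
\end{equation}

\begin{lm}
The word of $Z$ on the side $\varepsilon x>0$ is $C_-WC_+$, where $W$ and $C_\pm$ are as follows.

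If $G\not\equiv0$, then $W$ is the product of the right words of the sub-germs at the real roots of $G$, in increasing order. If $G\equiv0$, then $W=NW_1N\cdots W_kN$, where the $W_i$ are the right words at the real roots of $F$; finitely many other points may be included.

The corner words $C_\pm$ are empty, except that $C_\pm=N$ in these cases:
\begin{description}
\item[(C1)] $0<\lambda<\alpha$;
\item[(C2)] $\lambda=0$ and $B(0,y)/(yA(0,y))>0$ for small $\pm y>0$;
\item[(C3)] $\lambda=\alpha$ and $G(u)/(uF(u))<0$ for large $\pm u$.
\end{description}
\label{oneblow}
\end{lm}

{\bf Proof.} If $G\not\equiv0$, the line $t=0$ is invariant and is regular off the roots of $G$. If $G\equiv0$, then after division by $t$ it is transversal off the roots of $F$. This gives $W$.

At the two ends of the line use $x=\varepsilon r^qs$, $y=\pm r^d$, with $r,s\ge0$. After division by $y^{\ell-1}$ we get the analytic system
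$$
\dot r=\frac{B}{d\,y^\ell}\,r,\qquad \dot s=\Big(\frac A{y^{\ell-1}}-\frac B{\alpha y^\ell}\Big)s ,
$$
with eigenvalues $b/d$ and $a-b/\alpha$. The corner is a node if $0<\lambda<\alpha$ and a saddle if $\lambda\notin[0,\alpha]$.

If $\lambda=0$, the center manifold is $s=0$, on which $\dot r/r=B(0,y)/(d\,y^\ell)$. If $\lambda=\alpha$, it is $r=0$, on which $\dot s/s=-G(u)/(\alpha u^\ell)$. In each case the corner is a node exactly when this function has the sign of the nonzero eigenvalue. This gives {\bf(C2)} and {\bf(C3)}. If the function vanishes identically, division by $s$ or $r$ makes the corner a regular end of a transversal arc. \hfill$\Box$

\subsection{Estimate of the cost}

\begin{prop}
Let $Z$ be a germ of height $\ell$ with $A$ and $B$ coprime. Then $Z$ has a desingularization on both sides, and its pair has a derivation as follows.
\begin{description}
\item[(a)] If $\lambda\ne0$, the cost is at most $\ell$, and the derivation is of saddle type when $\lambda<0$.
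\item[(b)] If the axis is invariant, the cost is at most $\ord B(0,y)$, and the derivation is of saddle type when $A(0,y)/B(0,y)$ has a negative residue at $0$.
\item[(c)] If the axis is transversal, the cost is at most $\ell$, and the derivation is of saddle type.
\end{description}
\label{upper}
\end{prop}

{\bf Proof.} We use induction on $\ell$. Sub-germs again have coprime coefficients, because $F$ and $G$ are not both zero and \eqref{blow} is a local change of coordinates off $t=0$.

{\bf Step 1:} {\it For a given height, {\bf(a)} implies {\bf(b)} and {\bf(c)}.}

If $\lambda\ne0$, then $\ord B(0,y)=\ell$ and the residue is $1/\lambda$, so {\bf(b)} is {\bf(a)}. Let $\lambda=0$. Blow up with a weight $\alpha=d/q<\alpha_1$, where $q$ is odd and $d$ is even. The chart $x=t^q$ covers both sides and preserves the vertical order. The only root of $G$ is $0$, and the sub-germ there has height $\ell$ and negative exponent. By {\bf(a)} its pair is of saddle type and costs at most $\ell$. This proves {\bf(c)}.

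For {\bf(b)} we must add the letters {\bf(C2)}, which are the same on both sides. Put $r:=\ord B(0,y)>\ell$. If $r-\ell$ is odd, exactly one end receives a letter. If $r-\ell$ is even, both ends do or neither does. So at most $r-\ell$ products with $(N,N)$ suffice.

{\bf Step 2:} {\it Proof of {\bf(a)} for $\ell\le1$.}

If $\ell=0$, the point is regular and the pair is empty. If $\ell=1$, the eigenvalue $b$ along the axis is nonzero and the singular point is isolated. The pair is therefore a pair of letters, and it is $(S,S)$ when $\lambda<0$.

From now on $\ell\ge2$ and $\lambda\ne0$. Since $y$ does not divide both $A$ and $B$, we have $\alpha_1<\infty$. We blow up with the weight $\alpha=\alpha_1=d/q$.

{\bf Step 3:} {\it We may assume that all sub-germs have height less than $\ell$.}

Their heights are at most $\ell$, and are less than $\ell$ at $u=0$. If the height at $u_0\ne0$ is $\ell$, then $F$ and $G$ are constant multiples of $(u-u_0)^{\ell-1}$ and $(u-u_0)^\ell$. Two consecutive powers of $u$ then occur, so $q=1$. A translation of $y$ by a multiple of $x^{\alpha}$ now increases $\alpha_1$, without changing $\ell$, $\lambda$ or the pair.

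If this could be repeated forever, the translations would converge to a formal series $\varphi(x)$, and $(y-\varphi(x))^{\ell-1}$ would divide both $A$ and $B$. This is impossible, since coprime germs generate an ideal of finite codimension.

Let $P'$ be the pair formed by the words $W$ of Lemma \ref{oneblow} on the two sides. Steps 4 and 5 prove the following.

\medskip\noindent{\bf Claim.} {\it If $G\not\equiv0$, then $P'$ has a derivation of cost at most $\deg G$, which is of saddle type if the residues of $F/G$ have a negative sum. If $G\equiv0$, then $P'$ has a derivation of cost at most $1+\deg F$.}
\medskip

{\bf Step 4:} {\it The Claim for odd $q$.}

The chart $x=t^q$ covers both sides. It reverses the left word when $d$ is odd, which {\bf(R1)} allows.

If $G\not\equiv0$, take the product of the pairs at the real roots of $G$. By {\bf(b)} its cost is at most the number of real roots, counted with multiplicity. Suppose that the residues have a negative sum. If some real root has a negative residue, the product is of saddle type by {\bf(b)}. Otherwise $G$ has two nonreal roots, and we can afford a product with $\Theta$.

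If $G\equiv0$, a real root of $F$ of multiplicity $f$ carries a sub-germ of height $f+1$ with transversal axis. So {\bf(c)} and {\bf(R4)} apply.

{\bf Step 5:} {\it The Claim for even $q$.}

Now $d$ is odd, and the two sides have separate charts, with polynomials $F^\varepsilon$ and $G^\varepsilon$. The map $(t,u)\mapsto(-t,-u)$ preserves $x$ and $y$. Hence, if the sub-germ at $u_i>0$ has the pair $(U_i,V_i)$, then the right word at $-u_i$ is $\overline{V_i}$. So these two points wrap the word between them, on the side $\varepsilon$.

Let $(i_0,\ell_0)$ be the lower end of the first edge of the Newton polygon. Let $\lambda_0$ be the ratio of the coefficients of $x^{i_0}y^{\ell_0}$ in $B$ and in $yA$. There are a polynomial $g$ with $g(0)\ne0$ and a rational function $\Phi$, both independent of $\varepsilon$, such that
$$
\begin{array}{ll}
G^\varepsilon=\pm u^{r_0}g(\varepsilon u^q),\quad uF^\varepsilon/G^\varepsilon=\Phi(\varepsilon u^q)&\mbox{if }G\not\equiv0,\\[2pt]
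F^\varepsilon=\pm u^{\ell_0-1}g(\varepsilon u^q)&\mbox{if }G\equiv0.
\end{array}
$$
A real root $z$ of $g$ gives two roots $\pm|z|^{1/q}$, of the same multiplicity, on the side $\varepsilon=\operatorname{sgn}z$.

Consider next the pair $P_0$ formed by the right words at $u=0$ in the two charts. Both sub-germs have height $\ell_0$ and exponent $q(\lambda_0-\alpha)$. Choose $\alpha'=d'/q'>\alpha$ with $q'$ odd and $d'$ even. Take it so close to $\alpha$ that $(i_0,\ell_0)$ is the only index minimizing $i+\alpha'j$, and that $\lambda_0\notin(\alpha,\alpha']$. Substituting $x=t^{q'}$, $y=t^{d'}u'$ in $Z$ and dividing by a power of $t$, we get a germ $Z'$ of height $\ell_0$ and exponent $q'(\lambda_0-\alpha')$. By {\bf(a)} its pair costs at most $\ell_0$ and is of saddle type if $\lambda_0\le\alpha$.

Up to replacing $t$ by powers, the two sides of $Z'$ are the blow-ups of the two sub-germs with weight $q(\alpha'-\alpha)$. By Lemma \ref{oneblow}, $P_0$ is therefore the pair of $Z'$, with corner letters only if $\lambda_0=\alpha$ and $G\not\equiv0$. In that case $r_0-\ell_0\ge q\ge2$. Since $G^\varepsilon/(uF^\varepsilon)$ is even, each side receives both letters or neither. They can be added at cost at most 2, by one wrapping with $(N,N)$ or by two products with it.

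If $G\equiv0$, then $\lambda_0=\alpha$, so $P_0$ is of saddle type. By {\bf(c)} and {\bf(R5)}, $P'$ costs at most $\ell_0+2\deg g\le1+\deg F$.

If $G\not\equiv0$, then $P_0$ costs at most $r_0$. It is of saddle type if the residue $\kappa_0$ of $F^+/G^+$ at $0$ is negative, since this forces $\lambda_0\le\alpha$. By {\bf(b)} and {\bf(R3)}, $P'$ costs at most $r_0+2\deg g\le\deg G$. Let $\kappa_z$ be the residue of $\Phi(z)\,dz/z$ at a complex root $z$ of $g$. The residues of $F^+/G^+$ sum to $\kappa_0+\sum_z\kappa_z$, and a real root $z$ gives sub-germs with residue $\kappa_z/q$. So if the sum is negative, either some ingredient is of saddle type, or $g$ has nonreal roots and we can afford $\Theta$. This proves the Claim.

{\bf Step 6:} {\it The corners.}

If $\lambda\notin[0,\alpha]$ or $G\equiv0$, the pair of $Z$ is $P'$. Then {\bf(a)} follows from the Claim and \eqref{res}.

If $0<\lambda<\alpha$, then $P'$ is of saddle type by \eqref{res}. Rule {\bf(R4)} with $k=1$ adds the four corner letters at no cost.

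Finally let $\lambda=\alpha$ and $G\not\equiv0$, so that $\deg G<\ell$. The letters {\bf(C3)} cost at most $\ell-\deg G$. For odd $q$ this is seen as in Step 1, in the chart $x=t^q$. For even $q$ we have $\ell-\deg G\ge2$, and each side receives both letters or neither, as in Step 5. \hfill$\Box$

\section{Computation with models}

\subsection{Stable models}

A {\it model} of height $c$ is a germ with $A,B\in\mathbb R\{x\}[y]$ such that
$$
\deg_yA\le c-1,\quad \deg_yB\le c,\quad A(0,y)=ay^{c-1},\quad B(0,y)=by^c,\quad b\ne0 .
$$
It is {\it $K$-stable with pair $P$} if every germ whose coefficients are congruent to $A$ and $B$ modulo $x^K$ has a desingularization with pair $P$.

\begin{lm}
A $K$-stable model with exponent $\lambda<0$ can be replaced by one with the same $K$, pair, height and exponent, and with $\deg_y(B-\lambda yA)\le c-2$.
\label{norm}
\end{lm}

{\bf Proof.} The leading coefficient of $A$ is a unit. So at $y=\infty$ we have $B/A=\Lambda(x)y+\beta(x)+O(1/y)$, where $\Lambda$ and $\beta$ are analytic, $\Lambda(0)=\lambda$ and $\beta(0)=0$. Solve
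$$
x\rho'=(\Lambda-\lambda)\rho,\quad\rho(0)=1,\qquad x\psi'-\lambda\psi=\beta/\rho .
$$
The second equation is solved term by term, because $\lambda<0$, and $\psi(0)=0$. The substitution $y=\rho(x)(\tilde y+\psi(x))$ gives $x\,d\tilde y/dx=\lambda\tilde y+O(1/\tilde y)$. It preserves models, pairs and congruences modulo $x^K$. \hfill$\Box$

\subsection{Realization of the rules}

\begin{prop}
For every derivation of a pair $P$ at cost $c$ there is an integer $K$ with the following property.
\begin{description}
\item[(i)] If the derivation is not of saddle type, there is a $K$-stable model of height $c$ with pair $P$ and exponent in $(0,\infty]$.
\item[(ii)] If it is of saddle type, then for every $\lambda<0$ there is a $K$-stable model of height $c$ with pair $P$ and exponent $\lambda$.
\end{description}
\label{real}
\end{prop}

The fact that $K$ does not depend on $\lambda$ is essential in the induction.

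\medskip
{\bf Proof.} For the atoms take $K=3$ and the following models:
$$
\begin{array}{c|cccccc}
P&\mbox{empty}&(S,S)&(N,N)&(N,S)&(S,N)&\Theta\\\hline
A&0&1&1&x&-x&y\\
B&1&\lambda y&y&y&y&\lambda y^2-x^2
\end{array}
$$
For $\Theta$, the blow-up of weight 1 gives $G=(\lambda-1)u^2-1$, which has no real root.

Consider {\bf(R1)}. The change $y\mapsto-y$ reverses both words, so it suffices to reverse the left one. Given a model in the variables $(x,w)$, put $w=y/x$ and take the coefficients $x^{c-1}A$ and $x^c(B+wA)$. This raises the exponent by 1. The blow-up of weight 1 recovers the given model, with the left word reversed. There are no corner letters if the old exponent is positive or less than $-1$. So we obtain the required models, with $K$ replaced by $K+c$.

We treat {\bf(R2)}--{\bf(R5)} together, omitting ingredients of cost 0. Let $K$ serve for all ingredients, and fix an even integer $\sigma\ge K+2$.

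{\bf Step 1:} {\it Positions of the ingredients.}

For {\bf(R2)} and {\bf(R4)}, put $\alpha=2$, $\xi_i=x$, $q_i=1$ and $\gamma_i=ix^2$.

For {\bf(R3)} and {\bf(R5)}, put $\alpha=1/2$, $\xi_0=x$, $q_0=1$ and $\gamma_0=0$. For $i\ge1$ let $\varepsilon_i=\pm1$ be the side on which $P_i$ wraps, and put $x=\varepsilon_i\xi_i^2$, $q_i=2$ and $\gamma_i=i\xi_i$. Each of these ingredients is used twice, the second copy being obtained by $\xi_i\mapsto-\xi_i$.

Let $j$ run over all copies. Then $x\,d\gamma_j/dx=\alpha\gamma_j$, and the differences of the $\gamma_j$ have order exactly $\alpha$ in $x$. Moreover $c=\sum_jc_j$ for {\bf(R2)} and {\bf(R3)}, and $c-1=\sum_j(c_j-1)$ for fans.

Take a model $(A_j,B_j)$ of the ingredient in variables $(\xi_j,w)$, with exponent $\lambda_j$ chosen in Step 2. Put
\begin{equation}
y=\gamma_j+x^\sigma w,\qquad \tilde A_j:=q_jA_j,\qquad \tilde B_j:=B_j+(\sigma-\alpha)w\tilde A_j .
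\label{place}
\end{equation}
Then $\cA_j:=x^{\sigma(c_j-1)}\tilde A_j$ and $\cB_j:=x^{\sigma c_j}\tilde B_j$ are polynomials in $y$ with coefficients in $\mathbb R\{\xi_j\}$. The model becomes the equation
$$
x\frac{dy}{dx}-\alpha y=\frac{\cB_j}{\cA_j}.
$$
Give $x$ the weight 1 and $y$ the weight $\alpha$. Up to terms of higher weight,
\begin{equation}
\cA_j=\tilde a_j(y-\gamma_j)^{c_j-1},\qquad \cB_j=\tilde b_j(y-\gamma_j)^{c_j},\qquad
\frac{\tilde b_j}{\tilde a_j}=\frac{\lambda_j}{q_j}+\sigma-\alpha .
\label{init}
\end{equation}

{\bf Step 2:} {\it The glued model.}

We define $Z:=\cA\,x\partial_x+(\cB+\alpha y\cA)\partial_y$, where
\begin{align}
&\cB=\prod_j\cB_j,\qquad\frac{\cA}{\cB}=\sum_j\frac{\cA_j}{\cB_j}&&\mbox{for {\bf(R2)} and {\bf(R3)}},\label{sum}\\
&\cA=\prod_j\cA_j,\qquad\frac{\cB}{\cA}=\sum_j\frac{\cB_j}{\cA_j}&&\mbox{for fans}.\label{fan}
\end{align}
These formulas are symmetric in the two copies of an ingredient. So $\cA,\cB\in\mathbb R\{x\}[y]$, and their degrees are at most $c-1$ and $c$.

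In \eqref{sum} put $\kappa_j:=\tilde a_j/\tilde b_j$. If the ingredient is not of saddle type, then $0\le\kappa_j<1/(\sigma-\alpha)$. If it is of saddle type, we choose $\lambda_j<-q_j(\sigma-\alpha)$, and can thus give $\kappa_j$ any negative value. The exponent of $Z$ is $\lambda=\alpha+1/\sum_j\kappa_j$. It lies in $(\alpha,\infty]$ if no ingredient is of saddle type. Otherwise it can be given any negative value.

In \eqref{fan} all ingredients are of saddle type. We choose $\lambda_j=-q_j(\sigma-\alpha)$ and apply Lemma \ref{norm}. Then $\deg_w\tilde B_j\le c_j-2$, so $\cB_j$ has weight at least $\alpha c_j+2(\sigma-\alpha)$. The exponent of $Z$ is $\lambda=\alpha$.

In both cases $Z$ is a model of height $c$.

{\bf Step 3:} {\it The glued model near one ingredient.}

Fix a copy $i$, and use the coordinates $(\xi_i,w)$ of \eqref{place}. The equation of $Z$ is $x\,dw/dx+(\sigma-\alpha)w=x^{-\sigma}\cB/\cA$. In the cases \eqref{sum} and \eqref{fan} its right side is, respectively,
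$$
\frac{\tilde B_i}{\tilde A_i+x^\sigma\tilde B_i\sum_{j\ne i}\cA_j/\cB_j}
\qquad\mbox{and}\qquad
\frac{\tilde B_i+x^{-\sigma}\tilde A_i\sum_{j\ne i}\cB_j/\cA_j}{\tilde A_i}.
$$
For $j\ne i$ and bounded $w$, the function $y-\gamma_j$ has order exactly $\alpha$ in $x$. By \eqref{init} the first sum is $O(|x|^{-\alpha})$. By Step 2 the second is $O(|x|^{2\sigma-\alpha})$. So both correction terms are $O(|x|^{\sigma-\alpha})$. They are real analytic in $(\xi_i,w)$, by the symmetry between copies, and hence divisible by $\xi_i^K$.

The denominators displayed above equal $\cA/M$, where $M$ is a unit times a power of $\xi_i$. The order of $M$ in $x$ is
\begin{equation}
\sigma(c_i-1)+\alpha(c-c_i)\le\sigma(c-1).
\label{orderM}
\end{equation}
Thus, up to a unit and a power of $\xi_i$, the field $Z$ is congruent to the $i$-th model modulo $\xi_i^K$. By \eqref{orderM} this remains true if the coefficients of $Z$ are changed by multiples of $x^{K'}$, where $K':=K+\sigma c$. We allow such a change from now on.

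{\bf Step 4:} {\it The pair of the glued model.}

Blow up $Z$ with the weight $\alpha=d/q$, and put $u_j:=\gamma_j/t^d$. By \eqref{init}, in case \eqref{sum} we have
$$
G=\mbox{const}\cdot\prod_j(u-u_j)^{c_j},\qquad \frac FG=\frac1q\sum_j\frac{\kappa_j}{u-u_j}.
$$
In case \eqref{fan} we have $G\equiv0$ and $F=\mbox{const}\cdot\prod_j(u-u_j)^{c_j-1}$. There are no corner letters, since $\lambda\notin[0,\alpha]$ or $G\equiv0$.

The sub-germ at a real $u_j$ has height $c_j$. By Step 3 it admits the blow-up of weight $q(\sigma-\alpha)$, which leads to the coordinate $w$. This blow-up also gives no corner letters. Indeed, in case \eqref{sum} the exponent $q/\kappa_j$ lies outside $[0,q(\sigma-\alpha)]$, and in case \eqref{fan} the axis is transversal. The only possible singular point on the new line is $w=0$. By Step 3 and stability, the word there is the word of $P_j$ on the side given by the sign of $\xi_j$.

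For $\alpha=2$ the points $u_i=i$ give $U_1,U_2,\dots$ on the right side and $V_1,V_2,\dots$ on the left side. For $\alpha=1/2$ the point $0$ gives $U_0$ on the right and $V_0$ on the left. On the side $\varepsilon_i$, the points $i$ and $-i$ give $U_i$ and $V_i$; on the other side these two points are not real. By Lemma \ref{oneblow} the pair is the one prescribed by the rule. So $Z$ is $K'$-stable, and $K'$ does not depend on $\lambda$. \hfill$\Box$

\section{Proofs for main theorems}

\subsection{Proof of Theorem \ref{th1}}

{\it Necessity.} A common factor of $\cX$ and $\cY$ has constant sign on a punctured disc. Dividing by it keeps the portrait and does not raise the order. If the quotient is regular, the portrait is $[SS]$, which comes from the atom $(S,S)$. So let $\cX$ and $\cY$ be coprime, of order $m$, with parts $\cX_m$ and $\cY_m$ of degree $m$.

The substitution $y=xu$ turns \eqref{field} into $x^{m-1}(\hat A\,x\partial_x+\hat B\,\partial_u)$, with
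$$
F=\cX_m(1,u),\qquad G=\cY_m(1,u)-u\cX_m(1,u).
$$
Going around $O$, we traverse first the right side and then the left side of the line $x=0$, both in the direction of increasing $u$. By Proposition \ref{upper}, the argument in Step 4 of its proof applies to this line.

If $x\cY_m-y\cX_m\not\equiv0$, choose linear coordinates in which it does not vanish at $(0,1)$. The vertical directions then carry no marks. Also $\deg G=m+1$, and the residues of $F/G$ sum to $-1$. So the portrait is $[UV]$ for a pair of saddle type and of cost at most $m+1$.

Otherwise $\cX_m=xf$ and $\cY_m=yf$, and we may assume $f(0,1)\ne0$. Then $G\equiv0$ and $\deg F=m-1$, which gives a fan $(U,V)$ of cost at most $m$. The vertical directions lie on transversal arcs, so the end letters $N$ of $U$ and $V$ must be merged. By \eqref{rel} the portrait is $[USVS]$. It comes from the product of the fan with $(S,S)$, which is of saddle type and costs at most $m+1$.

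{\it Sufficiency.} Let $(U,V)$ be of saddle type and of cost $c\le m+1$. If $c=1$, the pair is $(S,S)$, and we replace it by the wrapping $(SS,\emptyset)$ of cost 2. By Proposition \ref{real} and Lemma \ref{norm}, there is a stable model $(A,B)$ in variables $(x,u)$ with exponent $-1$ and $\deg_u(B+uA)\le c-2$. By stability we may truncate its series in $x$. Then
$$
\cX:=x^{c-1}A(x,y/x),\qquad \cY:=x^{c-1}(B+uA)(x,y/x)
$$
are polynomials, and the lowest part of \eqref{field} is a nonzero multiple of $y^{c-1}\partial_x$. The substitution $y=xu$ recovers the model, multiplied by $x^{c-2}$. The vertical directions carry no marks. So $O$ is an isolated singular point of order $c-1$ with portrait $[UV]$. \hfill$\Box$

\subsection{Number of sectors in a derivation}

For a linear or cyclic word $T$, let $n(T)$ be the number of adjacent pairs of equal letters. Relation \eqref{rel} changes neither the number of $SS$ nor that of $NN$. For a portrait, $n(w)=e+h$.

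Given a derivation of $(U,V)$, undo the rules {\bf(R1)}--{\bf(R3)} until only atoms and fans remain. Call those of positive cost the {\it leaves}. A leaf $L$ has a cost $c_L$ and a {\it weight} $\omega_L$, which doubles each time it lies in the wrapping ingredient $P_1$ of {\bf(R3)}. Thus $c=\sum\omega_Lc_L$. The derivation is of saddle type exactly when some leaf is $(S,S)$ or $\Theta$.

Each leaf other than $\Theta$ supplies two {\it factors} $T_L$ and $T'_L$ of $U$ or $V$. If $\omega_L=1$, one lies in $U$ and the other in $V$. A factor is either the single letter $S$, or an {\it $N$-factor}, which begins and ends with $N$.

\begin{lm}
{\bf(i)} Each factor $T$ of a leaf $L$ satisfies $n(T)\le c_L-1$.

{\bf(ii)} If $(U,V)$ is of saddle type and cost $c$, then $n(NUN)\le c-1$. If equality holds and $NUN$ contains no $NN$, then $U=S^c$. The same holds for $V$.
\label{count}
\end{lm}

{\bf Proof.} We use induction on the derivation. Part {\bf(i)} is clear for atoms. For a fan it follows by adding the inequalities {\bf(ii)} of its ingredients.

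For {\bf(ii)}, let $\tau$ be the number of junctions in $NUN$, between factors or at the two ends, where the letter changes. By {\bf(i)},
$$
n(NUN)\le c'+1-\tau ,
$$
where $c'\le c$ is the sum of $c_L$ over the factors in $U$. If $U$ has a factor $S$, then $\tau\ge2$. Otherwise some leaf is $\Theta$, or is $(S,S)$ with both factors in $V$, and then $c'\le c-2$. This proves the inequality.

If there is no $NN$, then $U$ begins and ends with $S$. Equality then forces $\tau=2$, so all factors are $S$ and $U=S^c$. \hfill$\Box$

\medskip
Put $\Delta_L:=2\omega_Lc_L-2-n(T_L)-n(T'_L)$, and put $\Delta_L:=4\omega_L$ if $L=\Theta$. By Lemma \ref{count} we have $\Delta_L\ge0$, with strict inequality if $\omega_L>1$. Let $\tau$ now count the junctions between factors in $w=[UV]$ where the letter changes. Counting all junctions gives
\begin{equation}
2c-n(w)=\tau+\sum_L\Delta_L .
\label{defect}
\end{equation}

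\begin{lm}
Let $w=[UV]$ be a portrait, where $(U,V)$ is of saddle type and cost $c$. Then $n\le2c$, with equality only for $w=[S^{2c}]$. If $n=2c-2$ and $w$ contains an $N$, then $h\ge1$ and
\begin{description}
\item[(a)] if $e\ge1$, the arrangement is not centrally symmetric;
\item[(b)] if $e=0$, then $p=1$;
\item[(c)] if $e=1$, then $p$ is even.
\end{description}
\label{extreme}
\end{lm}

{\bf Proof.} By \eqref{defect}, $n\le2c$. If $n\ge2c-2$, no leaf is $\Theta$, so some leaf is $(S,S)$. If $n=2c$, then $\tau=0$ and all factors are $S$.

Let $n=2c-2$ and let $w$ contain an $N$. Then $\tau=2$ and all $\Delta_L$ vanish. So all weights are 1, and $n(T)=c_L-1$ for every factor. The factors $S$ form one cyclic run and the $N$-factors form another. The first run meets both $U$ and $V$. Hence one of the two junctions of $U$ with $V$ is $SS$, a hyperbolic sector.

{\bf(a)} Suppose that the second run also meets both $U$ and $V$. Then the other junction is $NN$, an elliptic sector. Each of $U$ and $V$ has exactly one change between factors, so $n(U)=n(V)=c-2$. Thus these two sectors are at distance $n/2$ and are of different kinds.

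Otherwise no leaf is a fan, and $w=[S^iN^j]$. The elliptic sectors are then consecutive, and so are the hyperbolic ones, which also excludes central symmetry.

{\bf(b)} Two adjacent $N$-factors give an $NN$. So there is only one $N$-factor, and it is not from a fan. Hence $w=[S^{2c-1}N]$.

{\bf(c)} There are at most two $N$-factors. If no leaf is a fan, then $w=[S^{2c-2}N^2]$ and $p=0$. Otherwise there is one fan, its two factors are adjacent, and their junction is the only $NN$. All other leaves are $(S,S)$.

If the fan comes from {\bf(R5)}, then $\Delta_L\ge2\sum_{i\ge1}(c_i-1)$. So its wrapping ingredients have cost 1. They are $(S,S)$ and disappear by \eqref{rel}. We may therefore assume that the fan comes from {\bf(R4)}.

Each ingredient attains equality in Lemma \ref{count}{\bf(ii)} on both sides, so it is $(S^{c_i},S^{c_i})$. If $k$ of them have $c_i\ge2$, then $w$ has $2k+1$ blocks and one elliptic sector. Hence $p=2k$. \hfill$\Box$

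\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}

{\it Lower bounds.} Let $w$ occur at order $m$. By Theorem \ref{th1} and Lemma \ref{extreme}, $m\ge n/2-1$. If $w$ contains an $N$, then $m\ge n/2$, and equality requires $h\ge1$ and {\bf(a)}--{\bf(c)}. These are the lower bounds in both theorems.

{\it Three constructions.} First, a portrait of length $2c$ which contains $SS$ can be written as $[U\overline V]$, where $U$ and $V$ have length $c$ and begin with $S$. The pair $(U,V)$ is a product of atoms of saddle type and cost $c$. This settles $[S^h]$, $[S^{h+1}N]$ and $[S^{h+1}N^{e+1}]$. So it proves Theorem \ref{th2}{\bf(i)}, and Theorem \ref{th3} for $p=0<h$ and for $(e,p)=(0,1)$.

Next consider the following {\it cells}, of saddle type and cost 2:
$$
HH:=(SS,SS),\quad HE:=(SS,SN),\quad EH:=(SN,SS),\quad EE:=(SN,SN).
$$
As an ingredient of {\bf(R4)}, a cell raises the cost by 1 and adds the two named sectors to the right and the left word. The {\it long cell} $(S^{i+1},S^{i+1})$ raises the cost by $i$ and adds a block of $i$ sectors to each word.

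Let $(T,T')$ be a fan of cells, of cost $k+1$, and let $j\ge1$. Using $j$ products with $(S,S)$ and reversals, we obtain each of
$$
\mbox{\bf(I)}\quad[\,T\,\overline{T'}\,S^{2j}\,],\qquad\qquad
\mbox{\bf(II)}\quad[\,T\,S\,\overline{T'}\,S^{2j-1}\,]
$$
from a pair of saddle type and cost $k+j+1$. For {\bf(I)}, reverse the left word of $(S^jT,S^jT')$. For {\bf(II)}, do the same with $(S^{j-1}TS,\,S^{j}T')$.

Portrait {\bf(I)} consists of the sectors of $T$, a {\it middle} elliptic sector, the sectors of $\overline{T'}$, and a block of $2j-1$ sectors. It occurs at order at most $n/2$. Portrait {\bf(II)} consists of the sectors of $T$ and $\overline{T'}$ and a block of $2j-2$ sectors. It occurs at order at most $n/2+1$.

{\it Upper bounds in Theorem \ref{th2}.} The sectors of $T$ and $T'$ can be prescribed freely. So {\bf(II)} with $j=1$ gives every arrangement. An arrangement which is not centrally symmetric has an $E$ opposite to an $H$, and is given by {\bf(I)} with $j=1$.

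{\it Upper bounds in Theorem \ref{th3}.} If $e,h\ge1$, then $p$ is the number of blocks minus the number of runs of elliptic sectors.

For the remaining triples of case {\bf(iii)} we have $e,p\ge1$, and we use {\bf(I)}. The table lists the cells from the middle elliptic sector outwards; a superscript denotes repetition.
$$
\begin{array}{l|l|c|c|c}
&\mbox{cells}&2j-1&\mbox{blocks}&\mbox{runs}\\\hline
e\mbox{ odd},\ p\mbox{ even}&(EE)^{(e-1)/2},\ (HH)^{p/2}&h-p&p+1&1\\
e\ge3\mbox{ odd},\ p\mbox{ odd}&(EE)^{(e-3)/2},\ HE,\ EH,\ (HH)^{(p-1)/2}&h-p-1&p+2&2\\
e\mbox{ even},\ p\mbox{ odd}&(EE)^{(e-2)/2},\ HE,\ (HH)^{(p-1)/2}&h-p&p+1&1\\
e\mbox{ even},\ p\mbox{ even}&(EE)^{(e-2)/2},\ HH,\ HE,\ (HH)^{p/2-1}&h-p-1&p+2&2
\end{array}
$$
Since $p\le h-1$ and $e\equiv h\pmod2$, each entry for $2j-1$ is odd and positive.

For case {\bf(ii)} we use {\bf(II)}.
\begin{itemize}
\item If $h=0$, take $j=1$ and $e/2$ cells $EE$.
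\item If $e=0$ and $p\ge2$ is even, take $j=1$ and $p/2$ long cells of total length $h/2$.
\item If $e=0$ and $p\ge3$ is odd, take $j=2$ and $(p-1)/2$ long cells of total length $h/2-1$.
\item If $e=1$ and $p$ is odd, take one cell $HE$, $(p-1)/2$ cells $HH$, and $2j-2=h-p$.
\end{itemize}
This completes both proofs. \hfill$\Box$

\section{Applications}

\begin{eg}
{\rm By Theorem \ref{th3}, fourteen triples occur at order at most 2. Each determines one portrait, except $(2,2,0)$, which has the arrangements $EEHH$ and $EHEH$. The second is excluded by Theorem \ref{th2}. So the portraits of order 1 are
$$
[SN],\quad[S^2],\quad[S^4],\quad[S^3N],\quad[S^2N^2],
$$
and those of least order 2 are
\begin{gather*}
[N^2],\quad[S^2NS^2N],\quad[S^5N],\quad[S^6],\quad[S^4N^2],\quad[S^3N^3],\quad[S^2N^4],\\
[S^2NS^2N^3],\quad[S^2NS^2NS^2N^2].
\end{gather*}
The portraits $[S^2N^2S^2N^2]$ and $[S^2NS^3N^2]$ satisfy all the classical inequalities for $m=2$, but need order 3. They are the first new instances of the symmetry obstruction and of the parity obstruction.}
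\end{eg}

In Theorems \ref{th2} and \ref{th3} the least order is always within 1 of $n/2$. The next example shows that this fails for individual portraits, so those two theorems cannot replace Theorem \ref{th1}.

\begin{eg}
{\rm Let $w$ have no elliptic sectors and $p\ge1$ parabolic sectors, and let its $p$ blocks have pairwise different lengths. Then $w$ occurs only at orders
$$
m\ge\frac n2+\frac p3-1 .
$$

To prove this, consider in a derivation of $w$ an ingredient $P=(U,V)$ of a fan, of cost $c$. Put $D(P):=2c-2-n(NUN)-n(NVN)$. As in \eqref{defect},
$$
D(P)=\tau-4+\sum_L\Delta_L,
$$
where $\tau$ counts the changes at junctions in $NUN$ and $NVN$. Also, $\Delta_L$ for a fan is at least the sum of $D$ over its ingredients.

We show by induction that $P$ contains at most $\frac32D(P)$ blocks. Since there is no $NN$, both $U$ and $V$ begin and end with $S$, so $\tau\ge4$.

If $\tau\ge6$, there are at most $\tau/2\le\frac32(\tau-4)$ blocks outside the fans. By induction there are at most $\frac32\sum\Delta_L$ inside them.

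If $\tau=4$, then $P=(S^i,S^j)$ with $i\equiv j\pmod 2$. Either $i=j=1$ and there is no block, or $i\ne j$. In the second case Lemma \ref{count} gives $c\ge\max\{i,j\}$, so $D(P)\ge2$, while there are at most two blocks.

Finally, \eqref{defect} applied to the whole derivation gives $p\le\tau/2+\frac32\sum\Delta_L\le\frac32(2c-n)$. Theorem \ref{th1} now gives the inequality.}
\end{eg}

\end{document}
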